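\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cM}{\mathcal{M}}
\begin{document}

\begin{center}
\textbf{Admissibility in the estimation of a nonnegative location parameter with unknown scale}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Summary}
\end{center}
{\small
For a nonnegative normal mean $\mu$ with unknown variance and $n$ residual degrees of freedom, we determine which of the generalized Bayes estimators with priors $\sigma^{-l-1}d\mu\,d\sigma$ are admissible under scale invariant squared error loss. Admissibility holds if and only if $n+l\le k^*$ or $(n+1)/(n+l)$ is an integer, where $k^*\in(7,8)$ is an absolute constant. In particular, Kubokawa's minimax estimator, which comes from truncating the usual non-informative prior, is admissible if and only if $n\le 7$. The choice $l=1$ is admissible for every $n$, simultaneously for all spherically symmetric models with a positive density and a finite moment of order greater than three. The cause of inadmissibility is a complex zero of the marginal density, and it operates in every dimension. For any homogeneous prior on a normal mean vector other than Lebesgue measure on a subspace, every power of $\sigma$ but one gives an inadmissible estimator once $n$ is large. This covers uniform priors on order restrictions, and Stein's harmonic prior, combined with $d\sigma/\sigma$.}

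\section{Introduction}

\subsection{Preamble}

Consider the canonical normal model
\begin{equation}\label{model}
X\sim N(\mu,\sigma^2),\quad S^2\sim\sigma^2\chi^2_n,\quad\text{independent}\quad(n\ge1),
\end{equation}
with the constraint $\mu\ge0$. When $\sigma$ is known, the flat prior on $[0,\infty)$ gives an estimator that is both minimax and admissible under squared error loss (Katz, 1961; Sacks, 1963). Other Bayes solutions were studied by Maruyama and Iwasaki (2005). Extensions to convex sets and cones are due to Hartigan (2004) and Tsukuma and Kubokawa (2008), and admissibility in general is governed by the recurrence criterion of Brown (1971).

When $\sigma$ is unknown, Kubokawa (2004) proved that truncating the prior $d\mu\,d\sigma/\sigma$ to $\mu\geq 0$ again gives a minimax estimator. Jafari Jozani, Marchand and Strawderman (2014), hereafter JMS, extended this to other powers of $\sigma$, other losses and other models. They left open whether any of these estimators is admissible.

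Admissibility with a nuisance scale has been studied mostly for an unrestricted mean vector. Maruyama and Strawderman (2017, 2020, 2021, 2023) located the boundary of admissibility for a large family of shrinkage priors. Their priors are scale invariant, that is, of the form $G(d\lambda)\,d\sigma/\sigma$ with $\lambda=\mu/\sigma$. They point out (2020, Section 3 of the arXiv version) that their admissibility results decide nothing about other powers of $\sigma$. Kubokawa's prior is $d\lambda\,d\sigma$, so it belongs to this undecided case.

We answer the question of JMS completely for model (\ref{model}) under scale invariant squared error loss. The answer depends on the sample size, and it has an arithmetic part with no counterpart for known $\sigma$.

\subsection{The problem}

Along with (\ref{model}), we consider the spherically symmetric models in which the sufficient statistic $(X,S)$ has density
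\begin{equation}\label{sph}
\frac{s^{n-1}}{\sigma^{n+1}}\,f\Big(\frac{(x-\mu)^2+s^2}{\sigma^2}\Big),\qquad f>0 \text{ known}.
\end{equation}
The parameter space is $\Theta=[0,\infty)\times(0,\infty)$ and the loss for an estimate $\delta$ is $(\delta-\mu)^2/\sigma^2$. Admissibility always refers to the class of all estimators. By convexity, only nonrandomized functions of $(X,S)$ need be considered. Let $\delta_{\pi_l}$ be the generalized Bayes estimator for
\begin{equation}\label{prior}
\pi_l(\mu,\sigma)=\sigma^{-l-1}\,1_{\Theta}(\mu,\sigma),\qquad l\ge 1-n .
\end{equation}
Thus $\pi_0$ and $\pi_1$ are the truncated right and left Haar measures. The estimator $\delta_{\pi_l}$ does not depend on $f$ (Maruyama, 2003; JMS, Lemma 3). JMS showed (Theorem 4 and Corollary 2 of the arXiv version) that $\delta_{\pi_l}$ is minimax if and only if $l\ge0$, provided that it exists and
\begin{equation}\label{mlr}
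f'<0\quad\text{and}\quad tf'(t)/f(t)\ \text{ is decreasing}.
\end{equation}

Sections 2 and 3 give a representation of the Bayes estimators and general conditions for admissibility and inadmissibility. In Sections 4 and 5, we prove the following.

\begin{enumerate}
\item[{\bf (A)}] There is a constant $k^*\in(7,8)$ such that, in model (\ref{model}), $\delta_{\pi_l}$ is admissible if and only if $n+l\le k^*$ or $(n+1)/(n+l)$ is an integer. Hence $\delta_{\pi_0}$ is admissible if and only if $n\le7$. For $n\ge8$, the only admissible minimax member of the family is $\delta_{\pi_1}$.

\item[{\bf (B)}] The estimator $\delta_{\pi_1}$ is admissible in every model (\ref{sph}) having a finite moment of order greater than three.

\item[{\bf (C)}] In the $p$-variate normal model, let $\pi$ be a prior measure for $\mu$ that is homogeneous of degree $a$ and is not Lebesgue measure on a subspace. For each $l\neq a$, the generalized Bayes estimator for $\pi(d\mu)\,\sigma^{-l-1}d\sigma$ is inadmissible for all large $n$.
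\end{enumerate}

The idea is as follows. To be admissible, such an estimator must also be generalized Bayes for a second prior, which is scale invariant. The marginal density under the second prior must be a certain power of the marginal density under the first. A complex zero of the latter in a suitable region rules out non-integer powers. In the setting of {\bf (A)}, we show that this is the only obstruction, by constructing the second prior whenever there is no such zero.

\section{Preliminary results and properties of the Bayes estimators}

\subsection{A representation}

For the sake of {\bf (C)}, we work here with $X\sim N_p(\mu,\sigma^2I_p)$, $S$ as in (\ref{model}), and loss $\|\delta-\mu\|^2/\sigma^2$. Throughout,
$$\beta=n+p,\qquad r=(\|x\|^2+s^2)^{1/2},\qquad u=x/r,\qquad \lambda=\mu/\sigma .$$
Scale equivariant estimators are those of the form $r\,d(u)$. For a nonzero measure $G$ on $\R^p$ and $k>0$, set
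\begin{equation}\label{m}
m_{G,k}(u)=\int_{\R^p}\int_0^\infty\rho^{k-1}e^{-\rho^2/2+\rho u'\lambda-\|\lambda\|^2/2}\,d\rho\,G(d\lambda).
\end{equation}

\begin{lemma}\label{rep}
If $m=m_{G,k}$ is finite for $\|u\|<1$, then the generalized Bayes estimator for the prior $G(d\lambda)\,\sigma^{\beta-k-1}d\sigma$ is $r\,d(u)$, where $1-u'd>0$ and
\begin{equation}\label{d}
d=\frac{\nabla m}{km+u'\nabla m},\qquad \frac{d}{1-u'd}=\frac1k\,\nabla\log m .
\end{equation}
In particular, the estimator depends on $(G,k)$ only through $(m/m(0))^{1/k}$.
\end{lemma}
\noindent{\bf Proof.} The estimator is the posterior ratio $E[\mu/\sigma^2]/E[1/\sigma^2]$. With $\rho=r/\sigma$, the posterior of $(\rho,\lambda)$ is proportional to the integrand of (\ref{m}), so that $d=E[\rho\lambda]/E[\rho^2]$. Now $E[\rho\lambda]=\nabla m/m$, and integration by parts in $\rho$ gives $E[\rho^2]=k+u'E[\rho\lambda]$. \qed

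\medskip
Scale invariant priors correspond to $k=\beta$. Next, call a nonzero locally finite measure $\pi$ on $\R^p$ {\it homogeneous of degree $a\ge0$} if $\pi(tA)=t^a\pi(A)$ for all $t>0$. The prior $\pi(d\mu)\sigma^{-l-1}d\sigma$ corresponds to
$$G=\pi,\qquad k=\beta+l-a .$$
Assume $k>0$, and denote the resulting estimator by $\delta_{\pi,l}=r\,d(u)$. Put $Q=1-2u'\mu+\|\mu\|^2$. The substitution $\lambda=\rho\mu$ gives
\begin{equation}\label{hom}
m_{\pi,k}(u)\propto\int Q^{-(k+a)/2}\pi(d\mu),\qquad d(u)=\frac{\int\mu\,Q^{-(k+a+2)/2}\pi(d\mu)}{\int Q^{-(k+a+2)/2}\pi(d\mu)} .
\end{equation}
Since $(\|\mu\|-1)_+^2\le Q\le(\|\mu\|+1)^2$, the function $d$ is bounded, so $\delta_{\pi,l}$ has finite risk. Also, for each unit vector $e$, the function $t\mapsto m_{\pi,k}(te)$ is analytic off the real half-lines $|t|\ge1$. In particular it is analytic on the connected region
$$\Omega=\{t\in\mathbb C:\ \re t^2<1\},$$
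which contains the open unit disc.

\begin{definition}
For real $\beta>0$, let $R_\beta$ be the square root of a $\chi^2_\beta$ variable. The class $\cM_\beta$ consists of the functions $F(t)=E\,e^{tR_\beta\Lambda}$ that are finite on $(-1,1)$, where $\Lambda$ is a real random variable independent of $R_\beta$. The subclass with $\Lambda\ge0$ is $\cM_\beta^+$.
\end{definition}

By (\ref{m}), the function $t\mapsto m_{G,k}(te)/m_{G,k}(0)$ belongs to $\cM_k$. Conversely, each member of $\cM^+_k$ arises in this way with $p=1$ and $G(d\lambda)=e^{\lambda^2/2}P(\Lambda\in d\lambda)$.

\begin{lemma}\label{class}
{\bf (a)} $\cM_\beta$ and $\cM_\beta^+$ are closed under finite pointwise limits on $(-1,1)$.
{\bf (b)} If $F_i\in\cM^+_{\beta_i}$ for $i=1,2$, then $F_1F_2\in\cM^+_{\beta_1+\beta_2}$.
{\bf (c)} For integer $\beta$, every $F\in\cM_\beta$ extends analytically to $\Omega$.
\end{lemma}
\noindent{\bf Proof.} {\bf (a)} If $Ee^{tR_\beta\Lambda_j}$ converges on $(-1,1)$, then $(\Lambda_j)$ is tight, and the variables $e^{tR_\beta\Lambda_j}$ are uniformly integrable for each $|t|<1$. Take a weakly convergent subsequence.

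{\bf (b)} Write $(R_{\beta_1},R_{\beta_2})=R_{\beta_1+\beta_2}(\sqrt V,\sqrt{1-V})$, with $V$ an independent beta variable. Take $\Lambda=\sqrt V\Lambda_1+\sqrt{1-V}\Lambda_2$.

{\bf (c)} We have $F(t)=EH(t\Lambda)/H(0)$, where $H(y)=\int_0^\infty\rho^{\beta-1}e^{-\rho^2/2+\rho y}d\rho$. Since $H(y)\ge ce^{y^2/2}$ for $y\ge0$, it follows that $Ee^{t^2\Lambda^2/2}<\infty$ for $|t|<1$. For complex $y$, we have $|H(y)|\le H(0)$ if $\re y\le0$, and
$$H(y)+(-1)^{\beta-1}H(-y)=\sqrt{2\pi}\,(d/dy)^{\beta-1}e^{y^2/2}.$$
Hence $|H(y)|\le C+C(1+|y|)^{\beta-1}e^{\re y^2/2}$, and $EH(t\Lambda)$ converges locally uniformly on $\Omega$. \qed

\subsection{The estimators $\delta_{\pi_l}$ and the zeros of their marginals}

For the priors (\ref{prior}) we have $p=a=1$, and we write
$$\beta=n+1,\quad k=n+l\ge1,\quad\kappa=k/2,\quad z=1-u^2,\quad b=B(\kappa,\tfrac12).$$
By (\ref{hom}), the marginal is proportional to
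\begin{equation}\label{M}
M(u)=\int_0^\infty(1-2ut+t^2)^{-(k+1)/2}dt=z^{-\kappa}\int_{-1}^u(1-v^2)^{\kappa-1}dv ,
\end{equation}
where we substituted $t=u-v\sqrt{z/(1-v^2)}$. The first expression shows that $M$ is analytic on $\mathbb C\setminus[1,\infty)$ and positive on $(-\infty,1)$. The second gives, with principal powers,
\begin{equation}\label{ode}
zM'(u)=kuM(u)+1,\qquad M(u)+M(-u)=b\,z^{-\kappa}.
\end{equation}
In particular, all zeros of $M$ are simple. From (\ref{d}) and (\ref{ode}),
$$\delta_{\pi_l}(x,s)-x=\frac{r}{kM+uM'}=\frac{s^2}{r\,(kM+u)} .$$
By (\ref{hom}), $kM+uM'=(k+1)\int_0^\infty(1-2ut+t^2)^{-(k+3)/2}dt$, which is bounded away from $0$ on $(-1,1)$. Also $M$ is increasing. Therefore
\begin{equation}\label{bound}
0<\delta_{\pi_l}(x,s)-x\le\begin{cases}Cr,&x\le0,\\ Cs^2/r,&x>0.\end{cases}
\end{equation}
It follows that $\delta_{\pi_l}$ has bounded risk on $\Theta$ in every model (\ref{sph}) with finite variance.

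The next two lemmas describe the zeros of $M$. Since $M$ is a hypergeometric function, their number is classical (Runckel, 1971). We also need their location and the associated expansion.

\begin{lemma}\label{pf}
Let $k\in(1,8)$ be a non-integer. Then $M$ has no zeros if $k<4$, and exactly two zeros $u_0,\bar u_0$ if $k>4$. Moreover, $-uM(u)\to1/(k-1)$ as $|u|\to\infty$, and
\begin{equation}\label{expansion}
\frac{M'(u)}{M(u)}=\frac{\kappa}{1-u}+\int_1^\infty\frac{\xi(y)}{y-u}\,dy-\frac1{u_0-u}-\frac1{\bar u_0-u},
\end{equation}
the last two terms being absent if $k<4$. Here $\xi$ is integrable, has the sign of $\sin\pi\kappa$, and is $O(y^{-k})$ at infinity. Finally, $\kappa+\int_1^\infty\xi$ equals one plus the number of zeros.
\end{lemma}
\noindent{\bf Proof.} See Appendix.

\begin{lemma}\label{zeros}
Let $k\ge1$.
\begin{enumerate}
\item[{\bf (a)}] Any zero $u_0$ of $M$ in the upper half-plane has $\re u_0>0$. Writing $z_0=1-u_0^2=|z_0|e^{-i\theta}$ with $0<\theta<\pi$, we have $(k-1)\theta>3\pi$. If $4<k<6$, then $|z_0|<5$.
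\item[{\bf (b)}] There is a constant $k^*\in(7,8)$ such that $M$ has a zero in $\Omega$ if and only if $k>k^*$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} See Appendix.

\medskip
The constant $k^*$ is the unique $k\in(7,8)$ for which $M$ vanishes on the hyperbola $\re u^2=1$. Numerically $k^*\approx7.4$, a value we do not use.

\section{Conditions for inadmissibility and for admissibility}

The first result is a complete class theorem in the spirit of Stein (1955), Sacks (1963) and Brown (1971). The loss in the reduced problem depends on the data, so we give a proof.

\begin{theorem}\label{nec}
In the $p$-variate normal model, let $\pi$ be homogeneous of degree $a$, and let $k=\beta+l-a>0$ and $m=m_{\pi,k}$. Suppose that, for some unit vector $e$, the function $F_e(t)=\{m(te)/m(0)\}^{\beta/k}$ is not in $\cM_\beta$. Then some scale equivariant estimator has strictly smaller risk than $\delta_{\pi,l}$ at every $(\mu,\sigma)\in\R^p\times(0,\infty)$.
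\end{theorem}
\noindent{\bf Proof.} Write $\delta_{\pi,l}=r\,d(u)$, and let $R(\lambda,\tilde d)$ be the risk of $r\,\tilde d(u)$. Suppose that no improvement of the stated kind exists. Then $R(\cdot,\tilde d)\le R(\cdot,d)$ forces $\tilde d=d$ a.e., for otherwise $(d+\tilde d)/2$ would be such an improvement.

Consider the Hilbert space with squared norm $R(0,\tilde d)$. Each $R(\lambda,\cdot)$ is convex and, by Fatou's lemma, lower semicontinuous, so its sublevel sets are weakly closed. Fix $\epsilon>0$. The weakly compact set $\{R(0,\cdot)\le R(0,d)-\epsilon\}$ does not meet $\bigcap_\lambda\{R(\lambda,\cdot)\le R(\lambda,d)\}$. Hence it misses the intersection over finitely many points $\lambda_1,\dots,\lambda_J$. Put $\lambda_0=0$. Separation in $\R^{J+1}$ gives weights $w_i\ge0$, not all zero, such that
$$\sum_{i=0}^J w_i\{R(\lambda_i,d)-R(\lambda_i,\tilde d)\}\le w_0\,\epsilon$$
for every $\tilde d$ with finite risks.

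Let $G$ put mass $w_i$ at $\lambda_i$. At $\sigma=1$, the density of $(r,u)$ is proportional to
$$(1-\|u\|^2)^{n/2-1}r^{\beta-1}e^{-r^2/2+ru'\lambda-\|\lambda\|^2/2}.$$
So $\sum w_iR(\lambda_i,\cdot)$ is minimized by the bounded function $d_G$ given by (\ref{d}) for the pair $(G,\beta)$. Taking $\tilde d=d_G$ yields
$$\sum_{i=0}^J w_i\,E_{\lambda_i}\big[r^2\|d-d_G\|^2\big]\le w_0\,\epsilon .$$
If $w_0=0$, then $d=d_G$ a.e. In either case, $E_0[r^2\|d-d_G\|^2]\le\epsilon$.

We thus obtain finitely supported measures $G_j$ with $d_{G_j}\to d$ a.e. With $m_j=m_{G_j,\beta}$, formula (\ref{d}) gives $\nabla\log m_j\to(\beta/k)\nabla\log m$ a.e. For almost every $e$, the nondecreasing functions $\frac{d}{dt}\log m_j(te)$ therefore converge a.e.\ on $(-1,1)$ to a continuous limit, and so they converge locally uniformly. Integrating, $m_j(te)/m_j(0)\to F_e(t)$. By Lemma \ref{class}{\bf (a)}, $F_e\in\cM_\beta$ for almost every $e$, and then for every $e$ by continuity. This contradicts the hypothesis. \qed

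\begin{corollary}\label{crit}
The conclusion of Theorem \ref{nec} holds if, for some $e$, the function $t\mapsto m(te)$ has a zero in $\Omega$ of an order $j$ for which $j\beta/k$ is not an integer.
\end{corollary}
\noindent{\bf Proof.} If $F_e\in\cM_\beta$, then $F_e$ is analytic on $\Omega$ by Lemma \ref{class}{\bf (c)}. The identity $F_e'/F_e=(\beta/k)\frac{d}{dt}\log m(te)$ then holds throughout $\Omega$. Comparing residues, $F_e$ has a zero of order $j\beta/k$, which is impossible. \qed

\medskip
We turn to a sufficient condition in model (\ref{sph}). It follows Blyth (1951) and Stein (1959). As in Maruyama and Strawderman (2023), there are two cutoffs, one in $\lambda$ and one in $\sigma$; here they are removed one after the other.

Let $p_\lambda(x,s)$ be the density (\ref{sph}) at $(\mu,\sigma)=(\lambda,1)$. Given a measure $G$ on $[0,\infty)$ and an estimator $\delta$, define for $\epsilon\ge0$
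$$P_\epsilon(x,s)=\int p_\lambda\,e^{-\epsilon\lambda}G(d\lambda),\qquad B_\epsilon(x,s)=P_\epsilon^{-1/2}\int(\lambda-\delta)\,p_\lambda\,e^{-\epsilon\lambda}G(d\lambda).$$
We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(dx\,ds)$.

\begin{theorem}\label{suf}
Let $\delta$ be scale equivariant, have bounded risk on $\Theta$, and be generalized Bayes for $G(d\lambda)\,d\sigma/\sigma$, with $0<P_0<\infty$ a.e. Suppose that
\begin{enumerate}
\item[{\bf (i)}] $\int e^{-\epsilon\lambda}G(d\lambda)<\infty$ for $\epsilon>0$, and $\|B_\epsilon-B_0\|_2\to0$ as $\epsilon\downarrow0$;
\item[{\bf (ii)}] $K=\|(s^c+s^{-c})B_0\|_2<\infty$ for some $c>0$.
\end{enumerate}
Then $\delta$ is admissible.
\end{theorem}
\noindent{\bf Proof.} Suppose that the risk of $\delta+\psi$ is nowhere larger than that of $\delta$. Put $\psi_t(x,s)=e^{-t}\psi(e^tx,e^ts)$. The risk inequality at $(\mu,\sigma)=(\lambda e^t,e^t)$ reads
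$$\iint\psi_t^2\,p_\lambda\,dx\,ds\le2\iint\psi_t\,(\lambda-\delta)\,p_\lambda\,dx\,ds,$$
and both sides are bounded in $\lambda$. Integrating against $e^{-\epsilon\lambda}G(d\lambda)$ gives
$$\|\psi_t\sqrt{P_\epsilon}\|_2^2\le2\langle\psi_t\sqrt{P_\epsilon},B_\epsilon\rangle,$$
whence $\|\psi_t\sqrt{P_\epsilon}\|_2\le2\|B_\epsilon\|_2$. Let $\epsilon\downarrow0$, and set $\Psi_t=\psi_t\sqrt{P_0}$. By {\bf (i)} and monotone convergence,
\begin{equation}\label{fixed}
\|\Psi_t\|_2\le2\|B_0\|_2,\qquad\|\Psi_t\|_2^2\le2\langle\Psi_t,B_0\rangle\qquad\text{for all } t.
\end{equation}

For $0<\eta\le c$, we claim that
\begin{equation}\label{orth}
\int_{\R}\big\langle\Psi_t,\;e^{-\eta|t+\log s|}B_0\big\rangle\,dt=0 .
\end{equation}
The triple integral converges absolutely by (\ref{fixed}) and {\bf (ii)}. After the change of variables $(x,s)\to e^{t}(x,s)$, with $\sigma=e^t$, it becomes the integral of $\psi(x,s)e^{-\eta|\log s|}$ against
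$$\iint\frac{\sigma\lambda-\delta(x,s)}{\sigma^2}\;\frac1{\sigma^2}\,p_\lambda\Big(\frac x\sigma,\frac s\sigma\Big)\,G(d\lambda)\,\frac{d\sigma}{\sigma}.$$
This vanishes because $\delta$ is generalized Bayes, which proves (\ref{orth}).

Set $A_\eta=\int e^{-\eta|t|}\|\Psi_t\|_2^2\,dt<\infty$. We have
$$\big|e^{-\eta|t|}-e^{-\eta|t+\log s|}\big|\le e^{-\eta|t|}\big(e^{\eta|\log s|}-1\big)\le e^{-\eta|t|}\,\frac\eta c\,(s^c+s^{-c}).$$
Hence (\ref{fixed}), (\ref{orth}) and the Cauchy--Schwarz inequality give
$$A_\eta\le\frac{2\eta K}{c}\int e^{-\eta|t|}\|\Psi_t\|_2\,dt\le\frac{2\eta K}{c}\Big(\frac{2A_\eta}{\eta}\Big)^{1/2}.$$
Thus $A_\eta\le8\eta K^2/c^2$. Since $A_\eta$ does not decrease as $\eta\downarrow0$, it is zero, and $\psi=0$ a.e. \qed

\section{Admissibility results for the normal case}

The main step is the construction of a scale invariant prior for $\delta_{\pi_l}$ when $M$ has no zero in $\Omega$. Deriving infinite divisibility from an expansion of the logarithmic derivative is a known technique (Ismail, 1977; Bondesson, 1992). Here we need a stronger property than infinite divisibility, and the complex zeros contribute an oscillating term that has to be controlled.

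\begin{proposition}\label{hidden}
If $1\le k\le k^*$, then $\{M/M(0)\}^{\beta/k}\in\cM_\beta^+$ for every $\beta>0$.
\end{proposition}
\noindent{\bf Proof.} By Lemma \ref{class}{\bf (a)} and continuity in $k$, we may assume that $k$ is not an integer. When $k>4$, write $z_0=1-u_0^2=-\gamma-i\omega$. Lemma \ref{zeros} gives $\gamma\ge0$ and $\omega>0$, so that $\re u_0\ge1$ and $|\arg u_0|<\pi/4$. When $k<4$, all terms involving $u_0$ are to be omitted.

\smallskip
{\it Step 1: a mixture representation.} By (\ref{expansion}), for $u<1$,
$$\frac{M'(u)}{M(u)}=\int_0^\infty e^{tu}\ell(t)\,dt,\qquad\ell(t)=\kappa e^{-t}+\int_1^\infty e^{-yt}\xi(y)\,dy-2\re e^{-u_0t},$$
and $\ell(0)=1$ by Lemma \ref{pf}. For $|\arg y|<\pi/4$, we have the standard formula
$$e^{-yt}=\sqrt{2/\pi}\int_0^\infty y\,e^{-y^2\lambda^2/2}\,e^{-t^2/(2\lambda^2)}d\lambda .$$
Hence $\ell(t)=\int_0^\infty e^{-t^2/(2\lambda^2)}\nu(d\lambda)$, where $\nu(d\lambda)=\sqrt{2/\pi}\,e^{-\lambda^2/2}q(\lambda^2/2)\,d\lambda$ is a signed measure of total mass one and
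\begin{equation}\label{q}
q(\tau)=\kappa+\int_1^\infty y\,e^{-(y^2-1)\tau}\xi(y)\,dy-2\re(u_0e^{z_0\tau}).
\end{equation}
Integrating in $u$, we obtain
\begin{equation}\label{levy}
\log\frac{M(u)}{M(0)}=\int_0^\infty\!\!\int_0^\infty(e^{t\lambda u}-1)\,e^{-t^2/2}\,\frac{dt}{t}\,\nu(d\lambda).
\end{equation}

{\it Step 2: the behaviour of $q$ at $0$.} For real $z>1$, take $u=i\sqrt{z-1}$. By (\ref{q}), (\ref{expansion}) and (\ref{ode}),
$$\int_0^\infty e^{-z\tau}q(\tau)\,d\tau=\frac12\Big\{\frac{M'(u)}{M(u)}+\frac{M'(-u)}{M(-u)}\Big\}=\frac{b\,z^{-\kappa-1}}{2M(u)M(-u)}.$$
By Lemma \ref{pf}, this is $O(z^{-\kappa})$ as $z\to\infty$. Since $\xi(y)=O(y^{-k})$, the derivative $q^{(j)}$ is bounded and continuous on $[0,\infty)$ for each integer $0\le j<\kappa-1$. The initial value theorem for Laplace transforms, applied successively, gives
\begin{equation}\label{vanish}
q^{(j)}(0)=0\qquad\text{for }0\le j<\kappa-1 .
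\end{equation}

{\it Step 3: $q$ is nonnegative.} If $\kappa<1$, then $\xi>0$ and the claim is clear. If $1<\kappa<2$, then $\xi<0$, so $q$ increases from $q(0)=0$.

Let $2<\kappa<4$. We remove the oscillating term by setting
$$v(\tau)=q''+2\gamma q'+|z_0|^2q=\kappa|z_0|^2+\int_1^\infty y\,|y^2-1+z_0|^2e^{-(y^2-1)\tau}\xi(y)\,dy .$$
The function $v$ is monotone, and it is integrable near $0$ because $q'$ is continuous there. As $q(0)=q'(0)=0$,
\begin{equation}\label{conv}
q(\tau)=\frac1\omega\int_0^\tau v(\tau-t)\,e^{-\gamma t}\sin\omega t\,dt .
\end{equation}

If $3<\kappa<4$, then $\xi<0$, so $v$ is increasing, and $v(0)=0$ by (\ref{vanish}). Integration by parts shows that $\omega q$ is the convolution of $v'\ge0$ with $t\mapsto\int_0^te^{-\gamma y}\sin\omega y\,dy$. The latter is nonnegative because $\gamma\ge0$, so $q\ge0$.

If $2<\kappa<3$, then $\xi>0$ and $v>0$, so (\ref{conv}) gives $q\ge0$ on $[0,\pi/\omega]$. By Lemma \ref{zeros}{\bf (a)}, $|u_0|^2<6$ and $\theta>3\pi/5$, whence $\gamma/\omega=\tan(\theta-\pi/2)>\pi/10$. For $\tau>\pi/\omega$, formula (\ref{q}) then gives
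$$q(\tau)\ge\kappa-2|u_0|e^{-\pi\gamma/\omega}>2-2\sqrt6\,e^{-\pi^2/10}>0 .$$
Thus $\nu$ is a probability measure in all cases.

\smallskip
{\it Step 4: construction of $\Lambda$.} Let $t_1>t_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $\beta e^{-t^2/2}dt/t$. The $t_i^2/2$ are the jumps of a gamma process. Hence $R^2=\sum t_i^2$ is $\chi^2_\beta$ and is independent of the sequence $(t_i/R)$ (Kingman, 1993, Chapter 9).

Independently, let $L_1,L_2,\dots$ be i.i.d., drawn from $\nu$ with probability $1/k$ and equal to $0$ otherwise. Put $\Lambda=\sum_i(t_i/R)L_i\ge0$. This sum is finite a.s.\ because $E\sum t_iL_i<\infty$, and it is independent of $R$. Campbell's formula and (\ref{levy}) give
$$Ee^{uR\Lambda}=Ee^{u\sum t_iL_i}=\{M(u)/M(0)\}^{\beta/k}.\qed$$

\medskip
To apply Theorem \ref{suf}, we need some regularity of the resulting prior. Let $\phi$ be the standard normal density.

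\begin{lemma}\label{fisher}
Let $\beta=n+1$, and suppose that $\{M(u)/M(0)\}^{\beta/k}=Ee^{uR_\beta\Lambda}$ with $\Lambda\ge0$. Then $g(x)=\phi(x)Ee^{x\Lambda}$ is bounded, $g\le\phi$ on $(-\infty,0]$, and $\int_{\R}(g')^2/g<\infty$.
\end{lemma}
\noindent{\bf Proof.} See Appendix.

\begin{theorem}\label{main}
In model (\ref{model}) with $\mu\ge0$, $n\ge1$ and $l\ge1-n$, the estimator $\delta_{\pi_l}$ is admissible under scale invariant squared error loss if and only if
$$n+l\le k^*\qquad\text{or}\qquad\frac{n+1}{n+l}\ \text{ is an integer}.$$
In all other cases, some scale equivariant estimator has strictly smaller risk at every parameter point.
\end{theorem}
\noindent{\bf Proof.} If neither condition holds, then $M$ has a simple zero in $\Omega$ by Lemma \ref{zeros}{\bf (b)}, and Corollary \ref{crit} applies.

If either condition holds, then $\{M/M(0)\}^{\beta/k}\in\cM^+_\beta$. For $k\le k^*$, this is Proposition \ref{hidden}. For integer $\beta/k$, it follows from $M/M(0)\in\cM_k^+$ and Lemma \ref{class}{\bf (b)}. Take the corresponding $\Lambda$, and let $G(d\lambda)=e^{\lambda^2/2}P(\Lambda\in d\lambda)$. By Lemma \ref{rep}, $\delta=\delta_{\pi_l}$ is generalized Bayes for $G(d\lambda)\,d\sigma/\sigma$. It remains to check the conditions of Theorem \ref{suf}.

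With $g$ as in Lemma \ref{fisher}, put
$$g_\epsilon(x)=\int\phi(x-\lambda)e^{-\epsilon\lambda}G(d\lambda)=e^{-\epsilon x+\epsilon^2/2}g(x-\epsilon).$$
Lemma \ref{fisher} gives $\int e^{-\epsilon\lambda}G(d\lambda)=\int g_\epsilon=O(1/\epsilon)$ as $\epsilon\downarrow0$. If $h$ is the density of $S$ at $\sigma=1$, then $P_\epsilon=h(s)g_\epsilon(x)$ and
$$B_\epsilon=\sqrt{h(s)}\,\big\{2(\sqrt{g_\epsilon})'(x)-(\delta-x)\sqrt{g_\epsilon(x)}\big\}.$$
By (\ref{bound}) and Lemma \ref{fisher}, $\int(\delta-x)^2g\,dx\le C(1+s^3)$. Together with $(\sqrt g)'\in L^2(\R)$, this gives {\bf (ii)} for $c<1/2$.

For {\bf (i)}, the second term of $B_\epsilon$ converges in $L^2$ by dominated convergence. For the first term, write
$$2(\sqrt{g_\epsilon})'(x+\epsilon)=2e^{-\epsilon x/2-\epsilon^2/4}(\sqrt g)'(x)-\epsilon\sqrt{g_\epsilon(x+\epsilon)} .$$
The last summand has squared norm $O(\epsilon)$. The other tends to $2(\sqrt g)'$ in $L^2(\R)$ by dominated convergence, since $(g')^2/g\le C(1+x^2)\phi(x)$ for $x\le0$ (see the proof of Lemma \ref{fisher}). Continuity of translations in $L^2$ completes the proof. \qed

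\medskip
Combining Theorem \ref{main} with the minimaxity results of JMS gives the following.

\begin{corollary}
In model (\ref{model}), $\delta_{\pi_0}$ is admissible if and only if $n\le7$. Moreover, $\delta_{\pi_l}$ is both admissible and minimax if and only if $l=1$ or $0\le l\le k^*-n$.
\end{corollary}

\begin{remark}
The inadmissibility in Theorem \ref{main} extends to every scale mixture of normals with finite variance, such as the Student models with more than two degrees of freedom. Indeed, if the variance is multiplied by a random $V$, the risk is $E[V\,R((\mu,\sigma\sqrt V),\cdot)]$, with $R$ the normal risk. So the same improvement works.
\end{remark}

\section{Results for spherically symmetric and multivariate models}

The prior $\pi_1$ is itself scale invariant. This makes the admissibility of $\delta_{\pi_1}$ robust with respect to $f$.

\begin{theorem}\label{robust}
In model (\ref{sph}), suppose that $E|X-\mu|^{3+\alpha}<\infty$ for some $\alpha>0$. Then $\delta_{\pi_1}$ is admissible. If (\ref{mlr}) also holds, it is admissible and minimax.
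\end{theorem}
\noindent{\bf Proof.} Minimaxity is the result of JMS quoted in Section 1.2. For admissibility, we apply Theorem \ref{suf} with $G$ equal to Lebesgue measure on $[0,\infty)$. Integrating $\sigma$ out of the posterior expectations produces the factor $\int_0^\infty\rho^{n+3}f(\rho^2)d\rho$, which is finite by the moment assumption. So $\delta=\delta_{\pi_1}$ is generalized Bayes.

Write $\varphi(y,s)=s^{n-1}f(y^2+s^2)$. Then
$$B_\epsilon=\frac{T_\epsilon+D_\epsilon}{\sqrt{P_\epsilon}}-(\delta-x)\sqrt{P_\epsilon},$$
where
$$T_\epsilon=\int_{|x|}^\infty y\,\varphi\,e^{-\epsilon(x+y)}dy,\qquad D_\epsilon=1_{\{x>0\}}\int_0^xy\,\varphi\,\{e^{-\epsilon(x+y)}-e^{-\epsilon(x-y)}\}\,dy .$$
By the Cauchy--Schwarz inequality,
$$\frac{T_\epsilon^2}{P_\epsilon}+(\delta-x)^2P_\epsilon\le W(x,s):=\int_{|x|}^\infty y^2\varphi\,dy+(\delta-x)^2P_0 .$$
By (\ref{bound}), $\int W\,dx\le C\int(y^2+s^2)^{3/2}\varphi(y,s)\,dy$. In polar coordinates, the radius has a finite moment of order $3+\alpha$, and the independent ratio $s/\sqrt{y^2+s^2}$ has finite moments of all orders greater than $-1$. Hence $s^{\pm2c}W$ is integrable for small $c$. Since $D_0=0$, this proves {\bf (ii)}. By dominated convergence, it also proves {\bf (i)} apart from the term $D_\epsilon$.

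For that term, the Cauchy--Schwarz inequality gives, for $x>0$,
$$\frac{D_\epsilon^2}{P_\epsilon}\le2\int_0^xy^2\varphi\,\{e^{-\epsilon(x+y)/2}-e^{-\epsilon(x-y)/2}\}^2dy .$$
The integral of the squared bracket over $x>y$ is $(1-e^{-\epsilon y})^2/\epsilon\le y(1-e^{-\epsilon y})$. Therefore
$$\|D_\epsilon/\sqrt{P_\epsilon}\|_2^2\le2\int_0^\infty\!\!\int_0^\infty y^3(1-e^{-\epsilon y})\,\varphi\,dy\,ds\to0 .\qed$$

\medskip
We now show that the inadmissibility found in Section 4 is the general rule for homogeneous priors.

\begin{theorem}\label{multi}
In the $p$-variate normal model, let $\pi$ be homogeneous of degree $a$, and not a multiple of Lebesgue measure on a linear subspace (the subspace $\{0\}$ included). Let $l\ne a$. Then, for all sufficiently large $n$, some scale equivariant estimator has strictly smaller risk than $\delta_{\pi,l}$ at every $(\mu,\sigma)\in\R^p\times(0,\infty)$.
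\end{theorem}
\noindent{\bf Proof.} For a unit vector $e$, consider the entire function
$$\Phi_e(t)=\int e^{te'\lambda-\|\lambda\|^2/2}\,\pi(d\lambda),$$
which satisfies $|\Phi_e(t)|\le Ce^{|t|^2}$. Suppose that no $\Phi_e$ has a zero. By Hadamard's theorem, each is the exponential of a polynomial of degree at most two. So $e^{-\|\lambda\|^2/2}\pi(d\lambda)$ is a multiple of a possibly degenerate Gaussian law. Its support is an affine subspace invariant under dilations, hence a linear subspace. On it, $\pi$ has a positive, continuous and homogeneous density, which must be constant. This case has been excluded.

Hence some $\Phi_e$ has a zero $t_0$, of order $j_0$ say. By (\ref{m}), $m_{\pi,k}(te/\sqrt k)$ is proportional to $E\,\Phi_e(tR_k/\sqrt k)$. As $k\to\infty$, we have $R_k/\sqrt k\to1$ in probability, while $Ee^{T^2R_k^2/k}=(1-2T^2/k)^{-k/2}$ stays bounded for each $T$. Therefore $E\,\Phi_e(tR_k/\sqrt k)\to\Phi_e(t)$ locally uniformly on $\mathbb C$.

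By Hurwitz's theorem, for large $k$ the function $t\mapsto m_{\pi,k}(te)$ has a zero of some order $j\le j_0$ near $t_0/\sqrt k$, and this zero lies in $\Omega$. Finally,
$$\frac{j\beta}{k}=j+\frac{j(a-l)}{k}$$
is not an integer once $k>j_0|a-l|$. Corollary \ref{crit} gives the result. \qed

\begin{example}
\begin{enumerate}
\item[{\bf (A)}] (Order restrictions.) Let $\pi$ be Lebesgue measure on a closed convex cone in $\R^p$ that has interior points and is not the whole space. Orthant, simple order and tree order restrictions are of this type. Here $a=p$, so the truncation of $d\mu\,d\sigma/\sigma$ to the cone gives an inadmissible estimator for all large $n$. This is so even for $p\le2$, where the flat prior on a polyhedral cone is admissible for known $\sigma$ (Tsukuma and Kubokawa, 2008).

\item[{\bf (B)}] (Stein's harmonic prior.) Let $p\ge3$ and $\pi(d\mu)=\|\mu\|^{2-p}d\mu$, so that $a=2$. Maruyama and Strawderman (2023) proved admissibility for $l=2$. By Theorem \ref{multi}, every other fixed $l$, including the customary $l=0$, fails for large $n$.

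The zeros are explicit for $p=4$ and $l=0$. Then $\Phi_e(t)\propto\int_0^1e^{vt^2/2}dv$ and $k=n+2$, so that
$$m_{\pi,k}(te)\propto\frac{(1-t^2)^{-n/2}-1}{t^2}.$$
For $n\ge9$, this has a simple zero in $\Omega$, given by $1-t^2=e^{4\pi i/n}$. Since $\beta/k=(n+4)/(n+2)$ is not an integer, the estimator is inadmissible for every $n\ge9$.
\end{enumerate}
\end{example}

\section{Concluding Remarks}

We have classified the admissible members of the family $\delta_{\pi_l}$ for a nonnegative normal mean under scale invariant squared error loss. The truncated right Haar prior gives an admissible estimator exactly for samples of size $n+1\le8$. The truncated left Haar prior gives an admissible minimax estimator for every sample size, and it does so across a wide class of spherically symmetric models. Theorem \ref{multi} gives a general reason to match the power of $\sigma$ to the degree of homogeneity of the prior on the mean.

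Some questions remain. Theorem \ref{nec} proves that improvements exist, but it neither exhibits them nor measures the gain, which may be small. Our arguments use squared error loss in an essential way, so admissibility under the other losses of JMS is still open. It would also be of interest to know for which multivariate priors the absence of zeros in $\Omega$ suffices for the existence of an equivalent scale invariant prior.

\section{Appendix}

\subsection{Proof of Lemma \ref{pf}}

For $y>1$, the differential equation in (\ref{ode}) gives
$$M(-y)=b\,(y^2-1)^{-\kappa}J(y),\qquad J(y)=\frac1b\int_1^y(t^2-1)^{\kappa-1}dt .$$
The function $J$ increases from $0$ to $\infty$. Termwise integration and analytic continuation give, for $|u|>1$ off the cut,
$$M(u)=(-u)^{-1}A_1(u^{-2})+(-u)^{-k}A_2(u^{-2}),$$
with $A_1,A_2$ analytic in the unit disc and $A_1(0)=1/(k-1)$. Thus $-uM\to1/(k-1)$ and $-uM'/M\to1$, uniformly as $|u|\to\infty$.

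As $u\to1$, (\ref{ode}) gives $z^\kappa M\to b$ and
$$\frac{M'}{M}=\frac{ku+1/M}{z}=\frac\kappa{1-u}+O(1+|1-u|^{\kappa-1}).$$
On the upper side of the cut, the second identity in (\ref{ode}) gives
$$M(y+i0)=b\,(y^2-1)^{-\kappa}\{e^{i\pi\kappa}-J(y)\},$$
which does not vanish because $\kappa$ is not an integer. Consequently $M$ has finitely many zeros, and the imaginary part of $(M'/M)(y+i0)$ is $\pi\xi(y)$, where
$$\xi(y)=\frac1\pi\frac{d}{dy}\arg\{e^{i\pi\kappa}-J(y)\}=\frac{J'(y)\sin\pi\kappa}{\pi\,|e^{i\pi\kappa}-J(y)|^2}=O(y^{-k}).$$
Cauchy's formula on the slit plane now gives (\ref{expansion}), with one term for each zero.

Multiplying by $-u$ and letting $u\to-\infty$ shows that $\kappa+\int\xi$ is one plus the number of zeros. On the other hand, $e^{i\pi\kappa}-J(y)$ moves horizontally to $-\infty$. Its argument therefore moves from $\pi\kappa$ to the nearest odd multiple of $\pi$. So $\kappa+\int\xi$ equals $1$ if $\kappa<2$, and $3$ if $2<\kappa<4$. The zeros are not real, so they form a conjugate pair. \qed

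\subsection{Proof of Lemma \ref{zeros}}

{\bf (a)} For $\re u>0$, a change of variables in (\ref{M}) and analytic continuation give
$$2M(-u)=I(z):=\int_0^1t^{\kappa-1}(1-zt)^{-1/2}dt .$$
Since $\re I>0$, there are no zeros in the left half-plane. On the imaginary axis, $2\re M=bz^{-\kappa}>0$ by (\ref{ode}).

The open first quadrant corresponds bijectively to $z=|z|e^{-i\theta}$ with $0<\theta<\pi$. There, $M(u)=0$ if and only if
\begin{equation}\label{zeq}
z^\kappa I(z)=2b .
\end{equation}
The argument of $1-zt$ lies in $(0,\pi-\theta)$. Hence $I=|I|e^{-i\varepsilon}$, where
$$0<\varepsilon<\frac{\pi-\theta}2,\qquad|I|\ge\frac{(1+|z|)^{-1/2}}{\sqrt2\,\kappa}.$$
At a zero, $\kappa\theta+\varepsilon$ is a positive multiple of $2\pi$. So $\kappa\theta+(\pi-\theta)/2>2\pi$, which is $(k-1)\theta>3\pi$. Taking moduli in (\ref{zeq}) gives
\begin{equation}\label{modulus}
|z_0|^\kappa(1+|z_0|)^{-1/2}\le2\sqrt2\,\kappa b .
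\end{equation}
The quantity $\kappa b=\sqrt\pi\,\Gamma(\kappa+1)/\Gamma(\kappa+\frac12)$ increases in $\kappa$. It equals $16/5$ at $\kappa=3$ and $128/35$ at $\kappa=4$. Thus (\ref{modulus}) implies $|z_0|<5$ for $2<\kappa<3$, and $|z_0|<3$ for $7/2<\kappa<4$.

\medskip
{\bf (b)} We first show that, for $k>4$, there is a zero with $\theta<4\pi/k$. Consider the continuous functions
$$\log|z^\kappa I(z)|-\log 2b\qquad\text{and}\qquad\kappa\theta+\varepsilon-2\pi$$
on the rectangle $-L\le\log|z|\le L$, $3\pi/(k-1)\le\theta\le4\pi/k$. For large $L$, the first is negative on the side $\log|z|=-L$ and positive on the opposite side. The second is negative on the side $\theta=3\pi/(k-1)$ and positive on the opposite side. By the Poincar\'e--Miranda theorem, they have a common zero in the interior, and it solves (\ref{zeq}).

A zero lies in $\Omega$ exactly when $\theta<\pi/2$. So there is no zero in $\Omega$ for $k\le7$, by {\bf (a)}, and there is one for $k\ge8$.

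For $7<k<8$, Lemma \ref{pf} shows that the zero in the first quadrant is unique. Being simple, it depends smoothly on $k$. The zeros just found at $k=7$ and $k=8$ persist under small changes of $k$. Hence $\theta>\pi/2$ for $k$ slightly above $7$, and $\theta<\pi/2$ for $k$ slightly below $8$. It now suffices to show that $d\theta/d\kappa<0$ whenever $\theta=\pi/2$.

The derivative of $z^\kappa I(z)$ with respect to $\log z$ is $z^\kappa(1-z)^{-1/2}$. Put $c=-d\log b/d\kappa$. This is the increment of the digamma function from $\kappa$ to $\kappa+\frac12$, so $0<c<1/\kappa$. Differentiating (\ref{zeq}) gives
$$\frac{d\log z_0}{d\kappa}=-\int_0^1t^{\kappa-1}h(t)\{\log(|z_0|t)+c-i\theta\}\,dt,\qquad h(t)=\Big(\frac{1-z_0}{1-z_0t}\Big)^{1/2}.$$
At $\theta=\pi/2$, the argument of $h(t)$ is $\chi=\frac12\{\arctan|z_0|-\arctan(|z_0|t)\}\in[0,\pi/4)$. Taking imaginary parts,
$$\frac{d\theta}{d\kappa}=\int_0^1t^{\kappa-1}|h(t)|\Big[\{\log(|z_0|t)+c\}\sin\chi-\frac\pi2\cos\chi\Big]dt .$$
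This is negative because $\log(|z_0|t)+c<\log3+2/7<\pi/2$. \qed

\subsection{Proof of Lemma \ref{fisher}}

By the proof of Lemma \ref{class}{\bf (c)}, $Ee^{x\Lambda}$ is finite for all $x$. For $x\le0$, we have $g\le\phi$ and
$$\Big|\frac{g'(x)}{g(x)}\Big|\le|x|+\frac{E[\Lambda e^{x\Lambda}]}{E[e^{x\Lambda}]}\le|x|+E\Lambda .$$
It therefore suffices to show that $g$ has a finite positive limit and that $g'(x)=O(1/x)$ as $x\to+\infty$.

Let $F(u)=Ee^{uR_\beta\Lambda}$. For $0<u<1$, put $\zeta=u^{-2}-1$, so that $z=\zeta/(1+\zeta)$. Substituting $x=\rho u$ in $F(u)\propto\int_0^\infty\rho^ne^{-\rho^2z/2}g(\rho u)\,d\rho$ gives
\begin{equation}\label{laplace}
\int_0^\infty x^ne^{-\zeta x^2/2}g(x)\,dx=\zeta^{-\beta/2}N(\zeta),\qquad N(\zeta)=C\,z^{\beta/2}F(u),
\end{equation}
for a constant $C>0$.

We continue $N$ analytically within $|\arg\zeta|<3\pi/4$, using $u=(1+\zeta)^{-1/2}$. If $|\zeta+\frac12|>\frac12$, then $u\in\Omega$, so $N$ is analytic there by Lemma \ref{class}{\bf (c)}. It tends to $C$ as $\zeta\to\infty$. For small $|\zeta|$, (\ref{ode}) shows that $N$ is a positive multiple of $\{b-z^\kappa M(-u)\}^{\beta/k}$. So $N$ is analytic there too, with a limit $N(0)>0$. These two regions cover a sector $|\arg\zeta|\le\pi/2+2\eta$ for some $\eta>0$, and $N$ is bounded on that sector.

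Invert (\ref{laplace}) as a Laplace transform in $x^2/2$, deform the contour, and rescale. For $x>0$, this gives
$$g(x)=\frac{C'}{2\pi i}\int_{\mathcal C}e^{v}\,v^{-\beta/2}N(2v/x^2)\,dv,$$
where $C'>0$ and $\mathcal C$ is the upward oriented boundary of $\{|v|>1,\ |\arg v|<\pi/2+\eta\}$. By dominated convergence and Hankel's formula,
$$g(x)\to C'N(0)/\Gamma(\beta/2)>0 .$$
By Cauchy's estimate, $\zeta N'(\zeta)$ is bounded for $|\arg\zeta|\le\pi/2+\eta$. Differentiating under the integral sign then shows that $xg'(x)$ is bounded. \qed

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Blyth, C.R. (1951). On minimax statistical decision procedures and their admissibility. {\it Ann. Math. Statist.} 22, 22--42.
\item Bondesson, L. (1992). {\it Generalized Gamma Convolutions and Related Classes of Distributions and Densities}. Springer.
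\item Brown, L.D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. {\it Ann. Math. Statist.} 42, 855--903.
\item Hartigan, J.A. (2004). Uniform priors on convex sets improve risk. {\it Statist. Probab. Lett.} 67, 285--288.
\item Ismail, M.E.H. (1977). Bessel functions and the infinite divisibility of the Student $t$-distribution. {\it Ann. Probab.} 5, 582--585.
\item Jafari Jozani, M., Marchand, \'E. and Strawderman, W.E. (2014). Estimation of a nonnegative location parameter with unknown scale. {\it Ann. Inst. Statist. Math.} 66, 811--832. arXiv:1207.5097.
\item Katz, M. (1961). Admissible and minimax estimates of parameters in truncated spaces. {\it Ann. Math. Statist.} 32, 136--142.
\item Kingman, J.F.C. (1993). {\it Poisson Processes}. Oxford University Press.
\item Kubokawa, T. (2004). Minimaxity in estimation of restricted parameters. {\it J. Japan Statist. Soc.} 34, 229--253.
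\item Maruyama, Y. (2003). A robust generalized Bayes estimator improving on the James--Stein estimator for spherically symmetric distributions. {\it Statist. Decisions} 21, 69--77.
\item Maruyama, Y. and Iwasaki, K. (2005). Sensitivity of minimaxity and admissibility in the estimation of a positive normal mean. {\it Ann. Inst. Statist. Math.} 57, 145--156.
\item Maruyama, Y. and Strawderman, W.E. (2017). A sharp boundary for SURE-based admissibility for the normal means problem under unknown scale. {\it J. Multivariate Anal.} 162. arXiv:1609.03241.
\item Maruyama, Y. and Strawderman, W.E. (2020). Admissible Bayes equivariant estimation of location vectors for spherically symmetric distributions with unknown scale. {\it Ann. Statist.} 48. arXiv:1710.02794.
\item Maruyama, Y. and Strawderman, W.E. (2021). Admissible estimators of a multivariate normal mean vector when the scale is unknown. {\it Biometrika} 108. arXiv:2003.08571.
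\item Maruyama, Y. and Strawderman, W.E. (2023). On admissible estimation of a mean vector when the scale is unknown. {\it Bernoulli} 29. arXiv:2102.12079.
\item Runckel, H.-J. (1971). On the zeros of the hypergeometric function. {\it Math. Ann.} 191, 53--58.
\item Sacks, J. (1963). Generalized Bayes solutions in estimation problems. {\it Ann. Math. Statist.} 34, 751--768.
\item Stein, C. (1955). A necessary and sufficient condition for admissibility. {\it Ann. Math. Statist.} 26, 518--522.
\item Stein, C. (1959). The admissibility of Pitman's estimator of a single location parameter. {\it Ann. Math. Statist.} 30, 970--979.
\item Tsukuma, H. and Kubokawa, T. (2008). Stein's phenomenon in estimation of means restricted to a polyhedral convex cone. {\it J. Multivariate Anal.} 99, 141--164.
\end{list}}

\end{document}
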